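# Critical Doping for the Sign Reversal of Moment Correlations in the 2D Fermi-Hubbard Model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fermi gas microscopy has shown that neighboring local moments in the two-dimensional (2D) Fermi-Hubbard model bunch near half-filling and anti-bunch beyond a critical doping. The observation and the calculations supporting it concern temperatures of the order of the hopping $t$. Here we prove that at strong repulsion $U$ the reversal persists down to zero temperature in the thermodynamic limit, and we locate it. At all temperatures below the super-exchange scale, the critical doping equals $t/U$ up to logarithmic factors. The main step is an upper bound on the probability of finding two holes side by side. At small dopings above $\sqrt{t/U}$, this probability is as strongly suppressed as in a spin-polarized Fermi gas, again up to logarithms. No assumption is made about magnetic order, pairing, or phase separation. The proof rests on an estimate showing that two slow holes retain their Pauli hole in an arbitrary spin background.

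---

Whether the holes of a doped Mott insulator attract or avoid one another is a basic issue for theories of the cuprates [1]. A moving hole rearranges the spins along its path, and a second hole can undo the damage. Holes may therefore bind, or collect in hole-rich regions [2,3]. Even the effect of Fermi statistics is not obvious. Two histories that differ by an exchange of holes generally end in different spin configurations, so they need not interfere destructively.

Quantum gas microscopes probe this question directly. At $U/t=7.2$ and $T/t\approx1.2$, Cheuk *et al.* found that the nearest-neighbor moment correlator changes from positive to negative at a doping near $0.21$ [4]. They attributed this to a competition between doublon-hole pairs and the Pauli and correlation hole. Later experiments resolved the pairs [5] and followed hole correlations with doping [6,7]. Quantum Monte Carlo calculations at intermediate temperatures show that the bunching window shrinks as $U$ grows [8], but the sign problem obstructs their extension to the doped ground state. At half-filling, the signs of spin correlations are known rigorously [9], and ground-state Néel order at large $U$ has recently been established [10]. We know of no earlier theorem locating the sign reversal in the doped model.

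In this work, we determine how the critical doping scales at strong coupling. We consider

$$
H=-t\sum_{\langle i,j\rangle,\sigma}\left(c^\dagger_{\sigma,i}c_{\sigma,j}+{\rm h.c.}\right)+U\sum_i n_{\uparrow,i}n_{\downarrow,i} \tag{1}
$$

on the infinite square lattice, at hole doping $x=1-\langle n_i\rangle$. Electron doping follows by particle-hole symmetry. An *equilibrium state* at temperature $T\ge0$ is a translation-invariant state that minimizes the free energy per site at its own density. This includes all thermodynamic limits of canonical or grand canonical Gibbs states on tori, and of translation-averaged ground states. Mixtures of coexisting phases are allowed.

Let $m_{z,i}^2=(n_{\uparrow,i}-n_{\downarrow,i})^2$ be the local moment. The anti-moment $a_i=1-m^2_{z,i}$ equals one on holes and doublons. The observables of Ref. [4] are

$$
\bar g_2(1)=\frac14\sum_{j\in{\rm nn}_i}\frac{\langle a_ia_j\rangle}{\langle a_i\rangle^2},
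\qquad
C_m(1)=\langle a_i\rangle^2\,[\bar g_2(1)-1]. \tag{2}
$$

Put $p=t/U+T/t$. **We prove that there are absolute constants $c,C,\kappa>0$ such that, for $t/U\le c$, every equilibrium state satisfies**

$$
C_m(1)\ge\frac{t^2}{2U^2}
\qquad\text{if }\ 0\le x\le c\,\frac tU\ \text{ and }\ T\le t, \tag{3}
$$

$$
\bar g_2(1)\le C\left(x+\frac px\right)\ln^\kappa\frac1x
\qquad\text{if }\ p\le x\le c. \tag{4}
$$

Since $\langle a_i\rangle\ge x$, Eq. (4) gives $C_m(1)\le-x^2/2$ whenever $C'p\ln^\kappa(1/p)\le x\le c'$, with further absolute constants $c',C'$. For small $p$ the correlator must therefore change sign. Every doping $x_c<c'$ at which it does so obeys

$$
c\,\frac tU\le x_c\le C'p\,\ln^\kappa\frac1p . \tag{5}
$$

In the ground state, and uniformly for $0\le T\le4t^2/U$, the two bounds have the same power:

$$
x_c=(t/U)^{1+o(1)}\qquad\text{as }U/t\to\infty. \tag{6}
$$

Equation (3) confirms the perturbative picture of Refs. [4,8]. A singlet bond carries a doublon-hole pair with probability $4t^2/U^2$, which dominates the uncorrelated background $x^2$ when $x\ll t/U$. This picture cannot give the upper bound in Eq. (5), because the doped holes might bunch by themselves.

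Equation (4) limits such bunching. For $x\ge\sqrt p$ it gives $\bar g_2(1)\le2Cx\ln^\kappa(1/x)$. By comparison, holes in a fully polarized Fermi sea have $\bar g_2(1)\simeq\pi x$, while a hard core without Fermi statistics gives only a logarithmic suppression in 2D.

The origin of Eq. (4) is a property of two holes at $U=\infty$. Let $H_2$ be their Hamiltonian in units of $t$, measured from the band bottom. Let $\mathcal C$ project onto configurations in which they are nearest neighbors. We show that, for some absolute constant $\kappa'$,

$$
\left\|\mathcal C\,e^{-\tau H_2}\right\|^2\le C\,\frac{\ln^{\kappa'}(2+\tau)}{(1+\tau)^2}. \tag{7}
$$

The power $\tau^{-2}$ is that of free spinless fermions. Since Eq. (7) bounds an operator norm, it covers every spin state, including states entangled with the holes.

Two observations lead to Eq. (7). First, $H_2^2$ is a sum of positive terms, apart from a correction on plaquettes that contain two holes and a singlet. Second, slow holes rarely meet beside a singlet. A hole circling a plaquette permutes three spins, and paths with different winding numbers cancel unless those spins are fully symmetric. This interference is the mechanism behind Nagaoka's theorem [11].

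To pass to finite doping, we use the fact that removing holes from an equilibrium state cannot lower its grand potential. This lets us apply Eq. (7) on successive length scales, up to $(x+\sqrt p)^{-1/2}$. On these scales, super-exchange, entropy, and encounters with a third hole are controlled errors. The complete proof is given in the Supplemental Material.

The result is asymptotic. Our constants are far from optimal and do not cover $U/t=7.2$. We do not show that the crossing within the window (5) is unique, and for $T\gg t^2/U$ its endpoints no longer match. The bounds also do not exclude pairing or phase separation. They show that, for $p\ln^\kappa(1/p)\ll x\ll1$, any such state must keep its holes off neighboring sites. Equation (6) can be tested with parity-projected imaging alone, by following the zero of $C_m(1)$ as a function of $U/t$ in gases cooled below the super-exchange scale.

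---

# Supplemental Material: Critical Doping for the Sign Reversal of Moment Correlations in the 2D Fermi-Hubbard Model

## Strong-Coupling Frame and Equilibrium Condition

We set $t=1$ and $\epsilon=1/U$, and assume $T\le1$. Constants $c,C$ are absolute and may change from line to line. Distances are taken in the maximum norm. The projectors onto a hole and a doublon are $h_i$ and $d_i$, with sums $N_h$ and $N_d$. The projector onto a singlet of two singly occupied sites is $\Pi_{ij}$.

With $\tilde c_{\sigma,i}=c_{\sigma,i}(1-n_{-\sigma,i})$, the operator $\Gamma_{ij}=\sum_\sigma\tilde c^\dagger_{\sigma,j}\tilde c_{\sigma,i}$ moves a hole from $j$ to a singly occupied site $i$. For a bond $b=\{i,j\}$, define

$$
D_b=h_i+h_j-\Gamma_{ij}-\Gamma_{ji}\ge0,\qquad H_0=\sum_bD_b .
$$

Then $H=UN_d+H_0-4N_h+\Theta+Y_++Y_-$. Here $\Theta$ moves doublons, and $Y_\pm$ creates or destroys a doublon-hole pair.

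**Removing virtual pairs.** We use the local Schrieffer-Wolff transformation [12]. For any fixed $n_0$ and small $\epsilon$, there is a finite-range, translation-invariant, number-conserving generator $F=\epsilon(Y_+-Y_-)+O(\epsilon^2)$ such that

$$
e^FHe^{-F}=UN_d+H_0-4N_h+\Theta+\sum_XV_X+\sum_XW_X. \tag{S1}
$$

The $V_X$ have bounded range and norm $O(\epsilon)$. Each conserves the numbers of holes and of doublons in its support $X$. Their sum is $\epsilon[Y_+,Y_-]$ up to local terms of order $\epsilon^2$. The remainder obeys $\sum_{X\ni i}\|W_X\|\le C\epsilon^{n_0}$.

To construct $F$, one splits each local term, order by order, into parts that change $N_d$ by a definite amount $k$. A part with $k\neq0$ is cancelled by adding it to $F$ with coefficient $1/(kU)$. The remaining commutator series converges locally because $F$ is small and of finite range.

We fix a large $n_0$. We write $\omega$ for the rotated equilibrium state, so that $\langle A\rangle=\omega(e^FAe^{-F})$, and put $\|A\|_\omega=\omega(A^\dagger A)^{1/2}$. With $\delta=\omega(d_i)$, we have $\omega(h_i)=x+\delta$.

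**Energy-entropy balance.** The free energy is convex in the density, so the state minimizes the grand potential at some chemical potential. We write this chemical potential as $4-\mu$. For $x\ge0$, particle-hole symmetry lets us take $4-\mu\le U/2$. Up to a constant, the rotated grand Hamiltonian is

$$
K=H_0-\mu N_h+(U-4+\mu)N_d+\Theta+\sum_XV_X+\sum_XW_X .
$$

For every local even or odd operator with $\|A\|\le1$,

$$
{\rm Re}\,\omega(A^\dagger[K,A])\ge-T\,w\ln(1/w),\qquad w=\omega(A^\dagger A). \tag{S2}
$$

For $T>0$, minimizers satisfy the Kubo-Martin-Schwinger condition. This implies $\omega(A^\dagger[K,A])\ge Tw\ln[w/\omega(AA^\dagger)]$ [13], and hence Eq. (S2).

For $T=0$, apply the channel with Kraus operators $\sqrt sA$ and $(1-sA^\dagger A)^{1/2}$ on a sparse periodic array, and average over translations. The change of $K$ per copy is $s\,{\rm Re}\,\omega(A^\dagger[K,A])+O(s^2)$, which must be nonnegative.

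**Doublons.** Take $A=n_{\downarrow,i}c_{\uparrow,i}$, so that $w=\delta$. Each local term of $H_0$, $\Theta$, and $V$ conserves the doublon number in its support. By the Cauchy-Schwarz inequality, it contributes at most $C\delta$. Hence

$$
(U/2-C)\,\delta\le\delta\ln(1/\delta)+C\epsilon^{n_0},
\qquad\text{so}\qquad \delta\le C\epsilon^{n_0}. \tag{S3}
$$

**Chemical potential.** Let $f(y)-4y$ be the minimal free energy per site at doping $y$. Then $\mu$ is a subgradient of the convex function $f$ at $x$.

The fully polarized Fermi sea gives $f(y)\le Cy^2$. Equation (S1), with $H_0\ge0$ and $\Theta\ge-4N_d$, gives $f(x)\ge-C\epsilon-T\ln4$. For small $x$ and $p$, convexity now yields

$$
\mu\le\frac{f(x+\nu)-f(x)}{\nu}\le C\nu,\qquad \nu\equiv x+\sqrt p. \tag{S4}
$$

## Bunching near Half-Filling

We first prove Eq. (3). In Eq. (S2), let $A$ be a rotation of the spin at site $i$, so that $w=1$. Averaging over rotations replaces $\Pi_{ij}$ by $1/4$ on singly occupied sites. On such sites, $\epsilon[Y_+,Y_-]=-4\epsilon\sum_b\Pi_b$. Terms that require a hole or a doublon have expectation $O(x+\delta)$, both before and after the rotation. Therefore

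$$
\frac14\sum_{j\in{\rm nn}_i}\omega(\Pi_{ij})\ge\frac14-C\left(\frac x\epsilon+\epsilon\right). \tag{S5}
$$

The projector $P=h_id_j+d_ih_j$ satisfies $P\le a_ia_j$, and

$$
\langle P\rangle^{1/2}=\big\|P+\epsilon[Y_+-Y_-,P]\big\|_\omega+O(\epsilon^2).
$$

By Eq. (S3), $\|P\|_\omega=O(\epsilon^2)$. Outside a component of norm $O(\sqrt{x+\delta})$, the sites $i,j$ and all their neighbors are singly occupied. On that subspace the commutator reduces to $-Y_{+,ij}$, and $Y_{+,ij}^\dagger Y_{+,ij}=4\Pi_{ij}$. Thus

$$
\langle P\rangle=4\epsilon^2\left[\omega(\Pi_{ij})+O(\sqrt x+\epsilon)\right].
$$

Similarly, $\langle a_i\rangle^{1/2}\le(x+2\delta)^{1/2}+C\epsilon$. Combining these estimates with Eq. (S5) gives

$$
C_m(1)\ge\epsilon^2\left[1-C\left(x/\epsilon+\sqrt x+\epsilon\right)\right]-C(x+\epsilon^2)^2 .
$$

This proves Eq. (3) when $c$ is small enough.

## Two Holes next to a Singlet

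In this section and the next, $H_2$ denotes $H_0$ restricted to two holes and no doublons. The lattice is a torus whose side is a multiple of four and is sufficiently large compared with $\tau$. We may assume that $\tau$ is large, since Eq. (7) is trivial otherwise. The symbol $\lesssim$ allows a constant times a fixed power of $\ln\tau$.

Let $\mathcal S=\sum h_ih_j\Pi_{kl}$, where the sum runs over bonds $\{i,j\}$ and the two bonds $\{k,l\}$ facing each of them across a plaquette. For a unit vector $\Psi$ and $\Psi_s=e^{-sH_2}\Psi$, we show that

$$
\int_\tau^{2\tau}\langle\Psi_s,\mathcal S\Psi_s\rangle\,ds\lesssim\tau^{-1}. \tag{S6}
$$

**Path representation.** Write $\Psi(r)=h_{r_1}h_{r_2}\Psi$ for $r=(r_1,r_2)$, $r_1\ne r_2$. Expanding in hops, as in Ref. [14], gives

$$
\Psi_s(r)=\mathbb E_r\left[\Gamma(\xi)\Psi(r^0)\right]. \tag{S7}
$$

The path $\xi$ consists of two independent walks, run backward from $r$ to their initial positions $r^0$. Each walk jumps at rate one to each neighbor. The operator $\Gamma(\xi)$ is the ordered product of the hops. It vanishes if the walks collide, and is otherwise an isometry that transports the spins. By reversibility, a sum over $r$ can be rewritten as a sum over $r^0$ with the walks run forward.

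We use three standard facts about a planar walk [15]:

1. Its transition probabilities at time $s$ are at most $C/(1+s)$.
2. At time $\ell^2$ they are at least $c/\ell^2$ for displacements up to $3\ell$.
3. It avoids any given site other than its starting point for a time $2\tau$ with probability at least $c/\ln\tau$.

**Tracing the singlet backward.** Put $\ell=\lceil\ln^4\tau\rceil$. Fix adjacent final positions $r$ and a facing bond $\{k,l\}$. Follow the two spins on this bond backward in time, and call their initial positions $y,y'$. Then $\Pi_{kl}\Gamma(\xi)=\Gamma(\xi)\Pi_{yy'}$.

A traced spin moves only when a hole jumps onto its site, as in vacancy-mediated diffusion [16]. By fact 3, after each move it stays put for the remaining time with probability at least $c/\ln^2\tau$. So the probability that a traced spin ever gets farther than $\ell$ from $r_1$ is at most $Ce^{-c\ln^2\tau}$. By the Cauchy-Schwarz inequality in Eq. (S7), these paths contribute less than any power of $1/\tau$.

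Next consider paths with an initial hole within $3\ell$ of $r_1$. For given $r^0$, there are $O(\ell^2)$ such endpoints $r$, each reached with probability $O(\tau^{-2})$. By Jensen's inequality, these paths contribute $O(\ell^2/\tau)$ to Eq. (S6).

We group the remaining paths by $(y,y')$. Write the spin exchange of $y$ and $y'$ as a product $\sigma_1\cdots\sigma_n$ of $O(\ell)$ nearest-neighbor exchanges, all within distance $\ell$ of $r_1$. If $\sigma_v$ acts on the bond $b_v$, then

$$
\Pi_{yy'}=\tfrac12(1-\sigma_1\cdots\sigma_n)=\sum_{v=1}^n\sigma_1\cdots\sigma_{v-1}\Pi_{b_v}.
$$

The remaining amplitude is thus a sum of $O(\ell^5)$ terms of the form

$$
\mathbb E_r\left[\mathbf 1_{yy'}(\xi)\,\Gamma(\xi)\,Z\,\Pi_b\Psi(r^0)\right]. \tag{S8}
$$

Here $\mathbf 1_{yy'}$ selects the group. The bond $b$ and the spin permutation $Z$ are fixed, and are supported within $\ell$ of $r_1$. It suffices to bound the sum of the squared norms of these terms.

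**Interference of loops.** Associate with a site $z$ the *triple* $\{z,z+e_1,z+e_2\}$ and the surrounding *cell* $z+\{-1,0,1,2\}^2$. Let $Q_z$ project onto total spin $1/2$ of the triple. If $\pi_z$ permutes its spins cyclically, then

$$
\tfrac13(1+\pi_z+\pi_z^2)=1-Q_z .
$$

The cells form 16 tilings of the torus. For the term (S8), choose a tiling in which $b$ belongs to a triple $z_b$, so that $\Pi_b\le Q_{z_b}$. Cells containing an initial hole are ignored from now on.

An *attempt* begins when a hole enters a cell that neither hole has visited. For each entry site, fix three sequences of 22 jumps of that hole, indexed by $j=0,1,2$:

- The hole follows the boundary of the cell and steps to $z+e_1+e_2$. This takes at most seven jumps.
- It circles the central plaquette $j$ times.
- It retraces its route to the entry site. Back-and-forth steps along the route bring the total to 22.

The three sequences act exactly as $\pi_z^j$. The attempt *succeeds* if the next 22 jumps of the two-hole process form one of them. Conditionally on the past, this has probability $q=3\cdot8^{-22}$. Entering another cell makes an unfinished attempt fail, so each attempt is decided no later than the start of the next.

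Let $J(\xi)$ be the set of cells farther than $2\ell$ from $r_1$ in which a success is completed by time $s$. Change the indices $j$ in these cells while keeping all jump times fixed. This preserves the probability of the path, its endpoints, the absence of collisions, the set $J$, and the histories of the traced spins.

No hop touches a triple before its attempt, so each $\pi_z^j$ can be commuted to the initial time. Averaging over the indices therefore replaces $\Gamma(\xi)$ in Eq. (S8) by $\Gamma(\xi)\prod_{z\in J}(1-Q_z)$. This product commutes with $Z$ and $\Pi_b$. By Jensen's inequality, the squared norm of (S8) is at most

$$
\mathbb E_r\Big\langle\Psi(r^0),\;Q_{z_b}\prod_{z\in J}(1-Q_z)\,\Psi(r^0)\Big\rangle, \tag{S9}
$$

where we set $Q_z=0$ on ignored cells. The integrand is nonnegative, so we may now include all paths of the independent walks.

**Counting.** For fixed $r^0$ and a fixed tiling, the $Q_z$ commute. Decompose $\Psi(r^0)$ into their joint eigenspaces, and call a cell *bad* if $Q_z=1$. After summing Eq. (S9) over $r$, it remains to bound the time integral of the probability that three events all occur:

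- (a) The holes are adjacent at time $s$.
- (b) Hole 1 is then within $2\ell$ of a bad cell.
- (c) No success has been completed in a bad cell farther than $2\ell$ from its position.

The bound must be uniform in $r^0$ and in the set of bad cells.

Take $M=C\ell^2$, with $qM/2$ larger than the number of cells within $2\ell$ of any site. Let $s_*$ be the time at which hole 1 enters its $(M+1)$th distinct bad cell. If $s\ge s_*$ and (c) holds, then fewer than $qM/2$ of the first $M$ attempts in bad cells have succeeded. This has probability at most $e^{-cM}$.

For $s<s_*$, let $E_s$ be the event that $s<s_*$ and (b) holds. It depends only on hole 1. By independence and fact 1, event (a) supplies a factor $C/\tau$.

Given $E_s$, fact 2 places hole 1 in a bad cell at time $s+\ell^2$ with probability at least $c/\ell^2$. By fact 1, the expected time it spends in any one cell, between its first entry and $2\tau$, is at most $C\ln\tau$. Hence

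$$
\int_0^{2\tau}\mathbb P(E_s)\,ds\le C\ell^2\left(\ell^2+M\ln\tau\right)\lesssim1 .
$$

The required time integral is therefore $\lesssim\tau^{-1}$. Since $\sum_{r^0}\|\Psi(r^0)\|^2=2$, Eq. (S6) follows.

## Pauli Hole in an Arbitrary Spin Background

We now deduce Eq. (7) from a lattice identity of Bochner type. This is the step that uses Fermi statistics. In this section, brackets denote expectation in a two-hole vector $\Psi$.

Put $u_{ij}=h_i-\Gamma_{ij}$, so that $D_{\{i,j\}}=u_{ij}+u_{ji}$. On a single bond,

$$
D_{\{i,j\}}^2=u_{ij}^\dagger u_{ij}+u_{ji}^\dagger u_{ji}+2h_ih_j .
$$

For a three-site path $j$–$i$–$k$, we compare $\langle D_{\{i,j\}}\Psi,D_{\{i,k\}}\Psi\rangle$ with $\langle u_{ij}\Psi,u_{ik}\Psi\rangle$. They agree unless both holes are on the path.

In that case, let $\alpha,\gamma,\beta$ be the components of $\Psi$ with holes at $(j,i)$, $(j,k)$, $(i,k)$, identified by hops along the path. In this order,

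$$
\begin{aligned}
D_{\{i,j\}}\Psi&=(2\alpha,\ \gamma-\beta,\ \beta-\gamma), & u_{ij}\Psi&=(\alpha,\ 0,\ \beta-\gamma),\\
D_{\{i,k\}}\Psi&=(\alpha-\gamma,\ \gamma-\alpha,\ 2\beta), & u_{ik}\Psi&=(\alpha-\gamma,\ 0,\ \beta).
\end{aligned}
$$

The real parts of the two inner products differ by $\|\alpha+\beta-\gamma\|^2-{\rm Re}\langle\alpha,\beta\rangle$. Consequently,

$$
\begin{aligned}
\|H_2\Psi\|^2={}&\sum_i\Big\|\sum_{j\in{\rm nn}_i}u_{ij}\Psi\Big\|^2+\sum_{b\cap b'=\emptyset}\langle D_bD_{b'}\rangle+2\langle\mathcal C\rangle\\
&+\sum_{\rm paths}\left(2\|\alpha+\beta-\gamma\|^2-2\,{\rm Re}\langle\alpha,\beta\rangle\right),
\end{aligned} \tag{S10}
$$

where each unoriented path is counted once. The terms with disjoint bonds are nonnegative, because $D_b$ and $D_{b'}$ commute.

**Straight paths.** Each bond lies on two straight paths. Adding $2\langle\mathcal C\rangle$ thus turns each straight-path term into $2\|\alpha+\beta-\gamma\|^2+\|\alpha-\beta\|^2$.

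**Bent paths.** These occur in groups of four, one group per plaquette. Their sum conserves the total spin of the two particles on the plaquette. In the singlet sector, it is at least $-2$ times the probability that the holes are adjacent.

In the triplet sector, the holes move as spinless fermions with an antisymmetric amplitude $\psi$. Number the sites cyclically and put $\alpha_v=\psi(v,v+1)$. Opposite corners have opposite values of $\gamma$, so their vectors $\alpha+\beta-\gamma$ add up to $\sum_v\alpha_v$. The four terms therefore sum to at least

$$
2\Big\|\sum_v\alpha_v\Big\|^2-2\,{\rm Re}\langle\alpha_1+\alpha_3,\alpha_2+\alpha_4\rangle\ge0 .
$$

Equation (S10) now gives

$$
\sum_{b\cap b'=\emptyset}\langle D_bD_{b'}\rangle+2\sum_{\rm straight}\|\alpha+\beta-\gamma\|^2\le\|H_2\Psi\|^2+2\langle\mathcal S\rangle. \tag{S11}
$$

**The contact probability.** For a function $g$ on a square of side $R\ge2$, and any two sites $y,y'$ of that square,

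$$
|g(y)-g(y')|^2\le C\ln R\sum_{\rm bonds}|\nabla g|^2. \tag{S12}
$$

This is the standard logarithmic bound on the effective resistance of the square.

Extend a bond $b=\{j,i\}$ to a straight path $j$–$i$–$k$. For $y\notin b$, put $g_b(y)=\langle h_yD_b\rangle^{1/2}$. Then $g_b(k)=\|\gamma-\beta\|$, so

$$
\|\alpha\|\le\|\alpha+\beta-\gamma\|+g_b(k).
$$

The Cauchy-Schwarz inequality in the vector $D_b^{1/2}\Psi$ gives $|g_b(y)-g_b(y')|^2\le\langle D_{\{y,y'\}}D_b\rangle$ for neighboring $y,y'\notin b$. Also, $\sum_yg_b(y)^2\le\langle D_b\rangle$.

Apply Eq. (S12) to a square of side $\lceil\sqrt\tau\rceil$ that has $k$ as a corner and avoids $b$. Take $y=k$, average over $y'$, and sum over $b$. With Eq. (S11), this yields

$$
\langle\mathcal C\rangle\le C\ln\tau\left(\|H_2\Psi\|^2+\langle\mathcal S\rangle\right)+\frac C\tau\langle H_2\rangle .
$$

Now insert $\Psi_s$ with $s\in[\tau,2\tau]$. Since $H_2\ge0$, we have $\|H_2e^{-sH_2}\|\le1/\tau$. By Eq. (S6), every vector $\Phi$ satisfies

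$$
\int_\tau^{2\tau}\|\mathcal Ce^{-sH_2}\Phi\|^2\,ds\lesssim\tau^{-1}\|\Phi\|^2 .
$$

Apply this to $\Phi=\Psi_\tau$ and to $\Phi=H_2\Psi_\tau$, with $\|\Psi\|=1$. For $v(s)=\mathcal C\Psi_{s+\tau}$, we obtain

$$
\|v(\tau)\|^2\le\frac2\tau\int_\tau^{2\tau}\|v\|^2ds+2\tau\int_\tau^{2\tau}\|v'\|^2ds\lesssim\tau^{-2}.
$$

This is Eq. (7) at time $2\tau$.

## Bounds on Two- and Three-Hole Densities

We return to the equilibrium state and assume $p\le x\le c$. Then $p\le\nu^2\le4x$. Put $L=\ln(1/\nu)$. From here on, $\lesssim$ allows a constant times a fixed power of $L$.

We call a quantity *negligible* if it is smaller than any prescribed power of $\nu$ once $n_0$ is large enough. Such quantities will be multiplied only by fixed powers of $1/\nu$. Since $x\ge\nu^2/4$, we may omit them. The contributions of $W$ to Eq. (S2) are negligible. So are those of $\Theta$, by Eq. (S3), because every $A$ used below commutes with all $d_i$.

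For $k=2,3$, let $G_k(r)=\omega(h_{r_1}\cdots h_{r_k})$ at distinct sites, and $G_k(r)=0$ otherwise. Write $G_k^*=\sup_rG_k(r)$. We show that

$$
G_2^*\lesssim x\nu,\qquad G_3^*\lesssim x\nu^2. \tag{S13}
$$

**A differential inequality.** The argument is a lattice analogue of the Schrödinger inequalities of Ref. [17]. Take $A=\prod_v\tilde c^\dagger_{\uparrow,r_v}$ in Eq. (S2), so that $w=G_k(r)$, and put $g=\sqrt{G_k}$.

A hop $\Gamma$ that touches one of the sites $r_v$ has $A^\dagger\Gamma A=0$. Applying the Cauchy-Schwarz inequality to the terms $A^\dagger A\Gamma$ gives

$$
{\rm Re}\,\omega(A^\dagger[H_0,A])\le-\sum_{r'\sim r}g(r)\,[g(r)-g(r')],
$$

where $r'$ runs over the neighbors of $r$ in $\mathbb Z^{2k}$.

The chemical potential contributes $k\mu G_k(r)\le C\nu G_k^*$. The $V_X$ contribute at most $C\epsilon G_k^*$, since they conserve the local hole number. The entropy term is at most $CTLG_k^*\le C\nu G_k^*$. Thus, with $\Delta$ the lattice Laplacian,

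$$
\Delta G_k(r)\ge\sum_{r'\sim r}[g(r)-g(r')]^2-C\nu G_k^* . \tag{S14}
$$

This also holds at coincident sites, where $g(r)=0$.

**From moments to pointwise bounds.** Choose an integer $R$ with $R^2\simeq c_1/(\nu L)$, where $c_1$ is small. Let $N$ count the holes in a square of side $R$, and write $N[\phi]=\sum_i\phi(i)h_i$.

Equation (S14) gives $G_k\le e^{R^2\Delta}G_k+C\nu R^2G_k^*$. The planar heat kernel at time $R^2$ is bounded by $R^{-2}$ times a sum of indicators of such squares, with summable coefficients. Hölder's inequality and translation invariance then give

$$
G_k^*\le CR^{-2k}\,\omega(N^k). \tag{S15}
$$

**Moment bounds.** Choose $0\le\phi\le1$ equal to one on the square, supported within distance $R$ of it, and satisfying $|\Delta\phi|\le C/R^2$. Sum Eq. (S14) for $k=3$ against $\phi(r_1)\phi(r_2)\phi(r_3)$. The left side becomes

$$
3\,\omega\!\left(N[\Delta\phi]\,N[\phi]^2\right)+O(R^{-2})\,\omega(N^2),
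$$

where the second term accounts for coincident sites. The first term is nonpositive. Indeed, Hölder's inequality gives $\omega(N[\phi']N[\phi]^2)\le\omega(N[\phi]^3)$ for every translate $\phi'$ of $\phi$.

As a function of $r_1$, $g$ vanishes at $r_1=r_2$. Equations (S12) and (S15) therefore imply

$$
\omega\big(N(N-1)(N-2)\big)\le CL\left[\omega(N^2)+\nu R^2\,\omega(N^3)\right].
$$

For small $c_1$, this gives $\omega(N^3)\le CL\,\omega(N^2)$. Since $\omega(N^2)^2\le\omega(N)\,\omega(N^3)$, both moments are $\lesssim\omega(N)\le CxR^2$. Inserting this in Eq. (S15) proves Eq. (S13).

## From Two Holes to Finite Doping

It remains to gain one more power of $\nu$ for adjacent holes:

$$
\omega(h_0h_{e_1})+\omega(h_0h_{e_2})\lesssim x\nu^2. \tag{S16}
$$

**Observables at scale $R$.** Let $R$ run through the powers of two from $R_0\simeq L^2$ to $R_1\simeq\nu^{-1/2}$, and put $s_R=R^2/L^2$. Assign to $R$ the time interval $I_R=[s_{R/2},s_R]$, except that $I_{R_0}=[0,s_{R_0}]$.

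Consider the states of the box $B=[-2R,3R)^2$ with exactly two holes and no doublons. On this space, let $H_B$ equal $8$ minus the sum of the hops inside $B$. Define

$$
O_s=e^{-sH_B}\left[R^{-2}\sum_{i\in[0,R)^2}h_i\,(h_{i+e_1}+h_{i+e_2})\right]e^{-sH_B},
$$

extended by zero to all other states of $B$.

A walk travels a distance $R$ within time $s_R$ with probability at most $Ce^{-cL^2}$. By Eq. (S7) and the Schur test, such paths contribute negligibly in operator norm. This has three consequences, each up to a negligible error:

- $O_s$ annihilates states with a hole on the boundary of $B$.
- Enlarging $B$ by singly occupied sites does not change $O_s$.
- $H_B$ may be replaced by the Hamiltonian $H_2$ of a large torus.

Equation (7) therefore gives

$$
\|O_s\|\lesssim R^{-2}(1+s)^{-2}\lesssim R^{-6},\qquad s\in I_R. \tag{S17}
$$

To keep other holes away, choose $0\le\chi\le1$ with $|\nabla\chi|\le C/R$. Let $\chi$ vanish on $B$ and its neighboring sites, and equal one outside $[-5R,5R)^2$. Put

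$$
\zeta=\prod_{i\notin B}\left[1-(1-\chi_i)h_i\right],\qquad f_R(s)=\omega(O_s\zeta^2).
$$

In any square of side $O(R)$, the probabilities of at least two and of at least three holes are bounded by

$$
P_2\equiv CR^4G_2^*\lesssim x\nu R^4,\qquad P_3\equiv CR^6G_3^*\lesssim x\nu^2R^6. \tag{S18}
$$

**Change within one scale.** Diagonalize $O_s=\sum_l\lambda_l|v_l\rangle\langle v_l|$ on the two-hole space. Let $\Omega$ be the state of $B$ with one up spin on each site. Apply Eq. (S2) to $A_l=\zeta|\Omega\rangle\langle v_l|$, multiply by $\lambda_l\ge0$, and sum. Note that $\sum_l\lambda_lA_l^\dagger A_l=O_s\zeta^2$. The contributions are as follows.

1. The diagonal part of $H_0$ and the hops inside $B$ give $-{\rm Re}\,\omega(O_sH_B\zeta^2)=f_R'(s)/2$.

2. The chemical potential gives $2\mu f_R(s)\le C\nu\|O_s\|P_2$.

3. A hop $\Gamma$ across the boundary has $A_l^\dagger\Gamma A_l=0$, because it changes the hole number in $B$. The other term, $O_s\zeta^2\Gamma$, vanishes if the hole lands outside $B$, since $\chi=0$ there. It is negligible if the hole lands inside.

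4. For a bond $\{i,j\}$ outside $B$, the contribution is $\frac12\omega\big(O_s[\zeta,[\zeta,\Gamma_{ij}+\Gamma_{ji}]]\big)$. Its modulus is at most $(\chi_i-\chi_j)^2\,\omega\big(O_s(h_i+h_j)\big)$. The sum over bonds is at most $CR^{-2}\|O_s\|P_3$.

5. Only $O(R^2)$ of the $V_X$ meet the support of $A_l$. Each conserves the number of holes in a surrounding square of side $O(R)$. Both $\sum_l\lambda_lA_l^\dagger V_XA_l$ and $O_s\zeta^2V_X$ therefore act within the subspace with at least two holes in that square. Their norms are at most $C\epsilon\|O_s\|$, so the total is at most $C\epsilon R^2\|O_s\|P_2$.

6. The weights $w_l=\omega(A_l^\dagger A_l)$ sum to at most $P_2$, and there are at most $4^{25R^2}$ of them. Those smaller than $e^{-100R^2}$ contribute negligibly. The entropy term is thus at most $CTR^2\|O_s\|P_2$.

Since $(\epsilon+T)R^2\le C\nu$, these estimates and Eqs. (S17) and (S18) give

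$$
f_R'(s)\ge-C\|O_s\|\left(\nu P_2+R^{-2}P_3\right),
\qquad\text{hence}\qquad
-f_R'(s)\lesssim x\nu^2R^{-2}.
$$

The interval $I_R$ is shorter than $R^2$, so the decrease of $f_R$ across it is $\lesssim x\nu^2$.

**Matching scales.** At time $s_R$, the observable $O_s$ at scale $2R$ is, up to a negligible error, the average of four translates of the one at scale $R$. Each translate is multiplied by the projector onto single occupation of the rest of the larger box.

For each translate, the factors multiplying it in $f_R$ and in $f_{2R}$ are occupation functions of sites outside its box, with values in $[0,1]$. Both equal one unless a third hole or a doublon lies within distance $O(R)$. Translation invariance gives

$$
|f_R(s_R)-f_{2R}(s_R)|\le C\|O_{s_R}\|P_3\lesssim x\nu^2 .
$$

**The two ends.** At the first scale, $f_{R_0}(0)$ differs from the left side of Eq. (S16) by at most $CR_0^2G_3^*\lesssim x\nu^2$. At the last scale,

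$$
f_{R_1}(s_{R_1})\le\|O_{s_{R_1}}\|P_2\lesssim x\nu R_1^{-2}\lesssim x\nu^2 .
$$

There are $O(L)$ scales, so adding the errors proves Eq. (S16).

**Return to the physical frame.** The rotation $e^F$ changes the projector $a_ia_j$ by $O(\epsilon)$ in norm. Hence

$$
\langle a_ia_j\rangle^{1/2}\le\left[\omega(h_ih_j)+2\delta\right]^{1/2}+C\epsilon .
$$

Moreover, $\langle a_i\rangle=x+2\langle d_i\rangle\ge x$. Using Eq. (S16) with $\nu^2\le2x^2+2p$ and $\epsilon\le p\le x$, we find

$$
\bar g_2(1)\lesssim\frac{\nu^2}{x}+\frac{\epsilon^2}{x^2}\lesssim x+\frac px .
$$

Since $L\le\ln(1/x)$, this is Eq. (4).
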